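\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\good}{\mathrm{good}}
\newcommand{\bad}{\mathrm{bad}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\begin{abstract}
Out-of-time-order correlators are measured by running an unknown unitary alternately forwards and backwards. Forbidding time reversal altogether is known to be exponentially costly. We prove that every further reversal gives a further exponential advantage. The $2k$-point correlator of an $n$-qubit unitary can be measured with $k-1$ reversals. An adaptive experiment with fewer reversals per run needs $\Omega((2^n/(n+k))^{1/3})$ queries, even if each run has unlimited length and quantum memory. The proof shows that, when all but a small probe is presented in a random basis, an experiment sees only those correlators of the probe that fit on its own time contour. The same method identifies the number of reversals needed to estimate a singular value sum with an approximate degree. It also shows that amplifying an amplitude $\eps$ with at most $q$ inverse queries takes $\Theta(\eps^{-1}+(q+1)^{-1}\eps^{-2})$ queries in large dimension.
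\end{abstract}

\title{A hierarchy theorem for time reversal in quantum experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $U$ be an unknown unitary on $n$ qubits, regarded as one step in the evolution of a physical system. Let $Z$ be the Pauli operator on the first qubit, and let $\rho$ be a known state. These data determine the correlators
\begin{equation}\label{eq:otoc}
C_k(U)=\Tr\big[\rho\,(U^\dagger ZUZ)^k\big],\qquad k=1,2,\dots
\end{equation}
Other pairs of Pauli operators reduce to this one by known changes of basis. The correlator $C_1$ is time-ordered, $C_2$ is the usual out-of-time-order correlator, and $C_4$ is the second-order correlator of the echo experiment \cite{Goo}. A standard interferometer measures $C_k$ with $k$ alternating calls $U,U^\dagger,U,\dots$. We call a maximal block of consecutive calls in one direction a \emph{leg}, so this protocol has $k$ legs and reverses time $k-1$ times.

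Cotler--Schuster--Mohseni \cite{CSM} proved that certain out-of-time-order correlators are exponentially hard for experiments with no time reversal and no ancillas. They left open the tradeoff between reversal and quantum memory. Separations against forward-only algorithms with memory are known from Fefferman--Kimmel \cite{FK}, for permutation inversion, and from Schuster--Haferkamp--Huang \cite{SHH}, for shallow circuits under a cryptographic assumption. Tang--Wright \cite{TW} showed that amplitude amplification and estimation lose their quadratic speedup without $U^\dagger$. Improved bounds, valid also in continuous time, are in \cite{ACCGL,ELZ}.

These lower bounds all concern a single leg. They leave open the possibility that one reversal, together with a large quantum memory and polynomially many calls on either side of it, does everything that further reversals can do. Correlators have been classified by the number of folds in the time contour on which they can be written \cite{HLNR}, but that classification does not exclude indirect measurements. In this paper we prove that the hierarchy by number of legs is strict, with an exponential gap at every level. To our knowledge this was not known at any level above the first. The depth hierarchies of \cite{CCL,CM} and the hybrid bounds of \cite{AGK} limit the depth or the number of queries of a coherent computation. Here a leg may be exponentially long.

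The hard instances come from a short calculation. Put
\[
R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},
\qquad\text{so that}\qquad
\big(R(\theta)^\dagger ZR(\theta)Z\big)^k=R(-2k\theta).
\]
Suppose that $U$ rotates the first qubit, the \emph{probe}, through an angle that depends on the other qubits, the \emph{bulk}. If the angles are equidistributed on $\{\pi l/k\}_{0\le l<k}$ then $C_k=1$. If they are equidistributed on $\{\pi(l+\frac12)/k\}_{0\le l<k}$ then $C_k=-1$. Every trigonometric polynomial in $2\theta$ of degree less than $k$ has the same mean in the two cases, and such means are all that a short echo on the probe detects. A general experiment, however, can manipulate the bulk, compare many copies of it, and feed entangled outputs back into $U$. The main work is to show that none of this helps once the bulk is presented in random bases.

Section \ref{sec:runs} defines runs and experiments. Section \ref{sec:strings} introduces the random unitaries, together with an idealized kind of run, the \emph{string run}, whose statistics depend only on correlators of the probe. Section \ref{sec:sim} proves that every run is close to a string run with the same sequence of directions. We begin by purifying the randomness, as in the compressed oracle of Zhandry \cite{Zha} and the path-recording oracle of Ma--Huang \cite{MH}; exact representation-theoretic versions appear in \cite{GY,FLMNW}. The new step is a nearly isometric map that carries all the operations between queries to operations with a much larger symmetry group. Section \ref{sec:many} passes from one run to an adaptive sequence of runs.

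Sections \ref{sec:hier} and \ref{sec:aa} contain the applications. Theorems \ref{thm:hier}, \ref{thm:spec} and \ref{thm:aa} are summarized below. A $k$-leg experiment is an adaptive sequence of runs with at most $k$ legs each, and it must succeed with probability at least $2/3$ for every admissible $U$.

\begin{theorem}\
\begin{enumerate}[(1)]
\item Let $k\ge2$, and let $\rho$ be any state. A $k$-leg experiment estimates $C_k(U)$ to within $1/2$ with $O(k)$ queries. Every $(k-1)$-leg experiment for this task makes $\Omega\big((2^n/(n+k))^{1/3}\big)$ queries.
\item Let $A$ be the upper left $2^{n-1}\times2^{n-1}$ block of $U$. Let $f$ be continuous on $[0,1]$, at uniform distance $E_k(f)$ from the polynomials of degree at most $k$. With $k$ legs, estimating $2^{1-n}\Tr f(A^\dagger A)$ to within $\eps$ takes a number of queries independent of $n$ if $\eps>E_k(f)$, and $2^{\Omega(n)}$ queries if $\eps<E_k(f)$.
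\item In dimension at least $C\eps^{-7}$, amplifying an amplitude $\eps$ with $k$ legs takes
\[
\Theta\Big(\frac1\eps+\frac1{k\eps^2}\Big)
\]
queries. The same formula, with $k=q+1$, holds if one instead allows at most $q$ inverse queries in total.
\end{enumerate}
\end{theorem}

For example, measuring $C_4$ efficiently for every $U$ takes exactly three reversals. The exponential scale in (1) is the correct one, since $O(4^n)$ forward queries simulate an inverse query \cite{CMLZW}. The upper bound in (3) uses a variant of amplitude amplification in which one inverse query serves a whole block of forward queries.

Two questions are not settled here. We do not know the optimal exponent in (1). Also, our queries are discrete, as in \cite{CSM,TW}, and we do not treat evolution for arbitrary times under a bounded Hamiltonian.

\section{Runs and experiments}\label{sec:runs}

Registers are finite-dimensional. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

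\begin{definition}
A \emph{run} with $t$ queries and signs $s_1,\dots,s_t\in\{+,-\}$ acts on the system together with an arbitrary workspace $\W$. The workspace contains a control qubit, whose basis projections are $c_0$ and $c_1$. The run consists of a unit vector $v_0$, unitaries $g_1,\dots,g_t$, and a projective measurement $(M_x)$ on $\W$, all independent of $U$. Its states and outcome probabilities are
\[
v_j=g_j\,(c_0\otimes1+c_1\otimes U^{s_j})\,v_{j-1},\qquad P_U(x)=\|M_xv_t\|^2,
\]
where $U^+=U$ and $U^-=U^\dagger$. A \emph{leg} is a maximal block of consecutive equal signs.
\end{definition}

\begin{definition}
A \emph{$k$-leg experiment with $T$ queries} is a finite decision tree of runs. Each run has at most $k$ legs and may depend on the outcomes of the earlier runs. The runs along any branch make at most $T$ queries in total, all to the same $U$. The sequence of outcomes is the \emph{transcript}.
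\end{definition}

\begin{remark}
Mixed states, channels and intermediate measurements are included by purification. Only classical information passes between runs. Runs that share quantum memory count as a single run.

The signs of a run are fixed in advance, and a query is counted whether or not its control is on. If the times of reversal are instead chosen by intermediate measurements, one can pad each leg to length $T$ with queries whose control is off. This gives an experiment in our sense with at most $kT^2$ queries, so our exponential lower bounds remain exponential in that model.
\end{remark}

\begin{example}[The echo]\label{ex:echo}
The following is the usual interferometric protocol; compare \cite{SBSH}. Let $U_j=U$ for odd $j$ and $U_j=U^\dagger$ for even $j$, and put $W=U_kZU_{k-1}Z\cdots ZU_1$. Prepare the system in the state $\rho$ and an ancilla in $(\ket0+\ket1)/\sqrt2$. Apply $Z$ if the ancilla is $0$, then apply $W$, and then apply $Z$ if the ancilla is $1$. Since
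\[
(ZW)^\dagger(WZ)=(U^\dagger ZUZ)^k,
\]
the Pauli observables $X$ and $Y$ of the ancilla have as their means the real part and, up to sign, the imaginary part of $C_k(U)$. This run has $k$ queries and $k$ legs.
\end{example}

\section{Hidden bulks and string runs}\label{sec:strings}

We want to rotate the bulk by different random unitaries before and after the evolution, and sometimes according to the state of the probe. We therefore allow $r$ independent rotations, and we call their labels \emph{sorts}.

\begin{definition}\label{def:model}
Fix positive integers $d,D,m,r$, and put $N=Dm$ and $G=\mathrm U(N)^r$. Fix maps $\alpha,\beta\colon\{0,\dots,d-1\}\to\{1,\dots,r\}$. For a unitary $u=\sum_{i,j}\kb ji\otimes u_{ji}$ on $\C^d\otimes\C^D$ and for $V=(V_1,\dots,V_r)\in G$, define a unitary on $\C^d\otimes\C^N$ by
\[
U_V=\sum_{i,j}\kb ji\otimes V_{\beta(j)}\,(u_{ji}\otimes1_m)\,V_{\alpha(i)}^\dagger .
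\]
The \emph{ensemble of $u$} is the law of $U_V$ when $V$ is Haar distributed. We write $P_u(x)=\E_VP_{U_V}(x)$.
\end{definition}

Whenever we compare two ensembles, the data $d,D,m,r,\alpha,\beta$ are the same for both.

\begin{definition}
The space of \emph{strings} is $S=\Mat_r\otimes\Mat_D$, with inner product $\langle X,Y\rangle=D^{-1}\Tr X^\dagger Y$. It is the orthogonal sum of the spaces $S_{ab}=e_{ab}\otimes\Mat_D$, where the $e_{ab}$ are matrix units. A string in $S_{ab}$ has \emph{head} $a$. The strings $\Omega_a=e_{aa}\otimes1$ are the \emph{vacua}, their span is $S_0$, and strings orthogonal to $S_0$ are \emph{excited}. Let $\Gamma$ be the group of unitaries of $S$ that preserve every $S_{ab}$ and fix every vacuum. The matrices
\[
y_{ji}=e_{\beta(j)\alpha(i)}\otimes u_{ji}
\]
are the \emph{letters} of sign $+$, and their adjoints are the letters of sign $-$.
\end{definition}

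Let $\Y$ be a Hilbert space that has the control qubit and the probe $\C^d$ as tensor factors. An element $\gamma\in\Gamma$ acts on $\Y\otimes S^{\otimes p}$ by $1\otimes\gamma^{\otimes p}$. On the same space define
\begin{equation}\label{eq:O}
O^+=c_0+c_1\sum_{i,j}\kb ji\otimes y_{ji},\qquad O^-=(O^+)^\dagger,
\end{equation}
where $y_{ji}$ multiplies the first string on the left. These operators are partial isometries because $u$ is unitary.

\begin{definition}
A \emph{string run} with signs $s_1,\dots,s_t$ consists of a space $\Y$ and an integer $p$ as above, together with
\begin{enumerate}[(i)]
\item a vector $\psi_0\in\Y\otimes S_0^{\otimes p}$ of norm at most $1$,
\item contractions $\wh g_1,\dots,\wh g_t$ of $\Y\otimes S^{\otimes p}$ that commute with $\Gamma$, called \emph{gates},
\item a projective measurement $(M_x)$ on $\Y$.
\end{enumerate}
These data are independent of $u$. We put $\psi_j(u)=\wh g_jO^{s_j}\psi_{j-1}(u)$ and $a_u(x)=\|M_x\psi_t(u)\|$.
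\end{definition}

A \emph{word} for the signs $s_1,\dots,s_j$ is a formal product of letters, possibly empty, whose signs read from right to left form a subsequence of $s_1,\dots,s_j$. A word $w$ has a value $w(u)\in S$ for each $u$.

\begin{prop}\label{prop:words}
Suppose that
\begin{equation}\label{eq:gram}
\langle w(u)\Omega_a,\,w'(u)\Omega_b\rangle=\langle w(u')\Omega_a,\,w'(u')\Omega_b\rangle
\end{equation}
for all sorts $a,b$ and all words $w,w'$ for the signs $s_1,\dots,s_t$. Then $a_u=a_{u'}$ for every string run with these signs.
\end{prop}

\begin{proof}
Let $K_j$ be the span of the strings $w(u)\Omega_a$, where $w$ is a word for $s_1,\dots,s_j$. It contains $S_0$, and each of its spanning vectors lies in a single summand $S_{ba}$. Hence, for $|z|=1$, the operator equal to $1$ on $K_j$ and to $z$ on $K_j^\perp$ belongs to $\Gamma$. The common fixed space of these operators in $\Y\otimes S^{\otimes p}$ is $\Y\otimes K_j^{\otimes p}$, so every gate preserves it. Letters of sign $s_j$ map $K_{j-1}$ into $K_j$. By induction, $\psi_j(u)\in\Y\otimes K_j^{\otimes p}$.

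By \eqref{eq:gram}, the rule $w(u)\Omega_a\mapsto w(u')\Omega_a$ defines an isometry on $K_t$ that fixes the vacua and respects the summands. Extend it within each summand to an element $\gamma\in\Gamma$. For a letter $y$ of sign $s_j$ and $X\in K_{j-1}$ we have $\gamma(y(u)X)=y(u')\gamma(X)$. Since $\gamma$ fixes $\psi_0$ and commutes with the gates, a second induction gives $\psi_j(u')=\gamma^{\otimes p}\psi_j(u)$. Finally, $\gamma^{\otimes p}$ is unitary and commutes with $M_x$.
\end{proof}

For $r=1$, the numbers in \eqref{eq:gram} are infinite-temperature correlators of the probe, with the two halves of the correlator following the directions of the run. With two sorts, only finitely many of them matter, however long the legs are.

\begin{lemma}\label{lem:rot}
Let $d=r=2$, $\alpha\equiv1$ and $\beta\equiv2$. Let
\[
u=\sum_{l=1}^DR(\theta_l)\otimes\kb ll,\qquad u'=\sum_{l=1}^DR(\theta'_l)\otimes\kb ll .
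\]
If $\sum_le^{2\mathrm ij\theta_l}=\sum_le^{2\mathrm ij\theta_l'}$ for $1\le j\le k$, then $a_u=a_{u'}$ for every string run with at most $k$ legs.
\end{lemma}

\begin{proof}
The product of two letters of the same sign is zero. We may therefore restrict to words whose signs alternate, and these have length at most $k$. Each letter changes the head. So both sides of \eqref{eq:gram} vanish unless $a=b$ and the lengths of $w,w'$ have the same parity. In that case the inner product is either identically zero or, up to a fixed sign, the mean over $l$ of a monomial in $\cos\theta_l$ and $\sin\theta_l$ of even degree at most $2k$. Such a monomial is a linear combination of the functions $e^{2\mathrm ij\theta}$ with $|j|\le k$. Now apply Proposition \ref{prop:words}.
\end{proof}

\section{Simulating a run by a string run}\label{sec:sim}

In this section we show that every run on the ensemble of $u$ has nearly the statistics of a string run. Subsection \ref{sub:cov} moves the random rotations from the queries to the gates. Subsection \ref{sub:pair} embeds strings in the resulting tensor space, and Subsection \ref{sub:corr} corrects the embedding so that it is compatible with all gates.

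Fix a run with $t\ge1$ queries. Put
\[
p=t+1,\qquad H=\C^r\otimes\C^N,\qquad \TT=H^{\otimes p}\otimes(H^*)^{\otimes p}.
\]
The group $G$ acts on $H$ by $V_1\oplus\dots\oplus V_r$, and hence on $\TT$. We call the factors $H$ the \emph{upper slots} and the factors $H^*$ the \emph{lower slots}. Let $Q^\pm$ be defined by \eqref{eq:O}, with $y_{ji}\otimes1_m$ acting on $H$, or on the first upper slot of $\TT$.

\subsection{Covariant form}\label{sub:cov}

\begin{prop}\label{prop:cov}
There are a space $\Y'$ with trivial $G$-action, having $\W\otimes\C^d$ as a tensor factor, a $G$-invariant unit vector $\chi_0\in\Y'\otimes\TT$, and $G$-equivariant contractions $h_1,\dots,h_t$ of $\Y'\otimes\TT$, all independent of $u$, such that the vectors $\chi_j=h_jQ^{s_j}\chi_{j-1}$ satisfy $P_u(x)=\|M_x\chi_t\|^2$.
\end{prop}

\begin{proof}
For $V\in G$ define isometries $I^\pm(V)\colon\W\otimes\C^d\otimes\C^N\to\W\otimes\C^d\otimes H$ as follows. Each sends a bulk vector $z$ to $\ket a\otimes V_a^\dagger z$, for a sort $a$ determined by the control and the probe. When the control is $1$ and the probe is $i$, we take $a=\alpha(i)$ for $I^+$ and $a=\beta(i)$ for $I^-$. When the control is $0$, we take $a=1$ for both. Then
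\[
c_0\otimes1+c_1\otimes U_V^s=I^{-s}(V)^\dagger\,Q^s\,I^s(V),\qquad I^\pm(VW)=W^\dagger I^\pm(V).
\]
Set $s_{t+1}=+$, and let $v_j(V)$ be the states of the run on $U_V$. Regard $\chi_j(V)=I^{s_{j+1}}(V)v_j(V)$ as an element of $L^2(G)\otimes\W\otimes\C^d\otimes H$. Let $h_j$ be multiplication by $I^{s_{j+1}}(V)g_jI^{-s_j}(V)^\dagger$. The recursion and the formula for $P_u$ hold by construction. Under the action $(W\cdot F)(V)=WF(VW)$, the vector $\chi_0$ is invariant and the $h_j$ are equivariant.

It remains to replace $L^2(G)$ by tensors. Let $\mathcal P\subset L^2(G)$ be spanned by the monomials of degree $t$ in the entries of $V$ and degree $t+1$ in their conjugates. The squared moduli of the entries have constant sum, so $\mathcal P$ contains the monomials of bidegree $(j,j+1)$ for all $j\le t$. Thus every $\chi_j$ and every $Q^{s_j}\chi_{j-1}$ has its coordinates in $\mathcal P$, and we may compress the $h_j$ to the invariant subspace $\mathcal P\otimes\W\otimes\C^d\otimes H$.

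The space $\mathcal P$ consists of the matrix coefficients of $H^{\otimes t}\otimes(H^*)^{\otimes(t+1)}$. Under right translation it therefore embeds, isometrically and equivariantly, in a finite multiple of that representation. Transport all the data through this embedding, extending the $h_j$ by zero, and let the remaining factor $H$ be the first upper slot. The embedding acts only on $\mathcal P$, so it intertwines $Q^\pm$ and $M_x$.
\end{proof}

\subsection{Pairings}\label{sub:pair}

Until the proof of Theorem \ref{thm:sim} we assume that $m\ge50p^2$.

Identify $H\otimes H^*$ with $\End H$. The map $X\mapsto N^{-1/2}X\otimes1_m$ is an isometry from $S$ into this space, and it sends the vacua to $G$-invariant vectors. For a permutation $\sigma\in\mathfrak S_p$, let $\Phi_\sigma\colon S^{\otimes p}\to\TT$ be the isometry that places the $i$th string, in this way, on upper slot $i$ and lower slot $\sigma(i)$. Define
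\[
\Phi\colon\ell^2(\mathfrak S_p)\otimes S^{\otimes p}\to\TT,\qquad \Phi(\ket\sigma\otimes\xi)=\Phi_\sigma\xi .
\]
We suppress identity operators on other factors. The queries satisfy the exact relation
\begin{equation}\label{eq:QPhi}
Q^\pm\Phi=\Phi O^\pm .
\end{equation}
The next lemma is the familiar approximate orthogonality of permutations; see \cite{Har}.

\begin{lemma}\label{lem:orth}
$\|\Phi^\dagger\Phi-1\|\le p^2/m$.
\end{lemma}

\begin{proof}
Separate the factors $\C^m$ from the rest of $\TT$. Then $\Phi_\sigma$ is a unitary tensored with a product of $p$ maximally entangled vectors, paired according to $\sigma$. Hence $\|\Phi_\sigma^\dagger\Phi_\tau\|=m^{\#(\sigma^{-1}\tau)-p}$, where $\#$ counts cycles. The Schur test gives
\[
\|\Phi^\dagger\Phi-1\|\le\sum_{\sigma\ne1}m^{\#\sigma-p}=\prod_{j=1}^{p-1}\Big(1+\frac jm\Big)-1\le\frac{p^2}m.\qedhere
\]
\end{proof}

We use the first fundamental theorem for $\mathrm U(N)$: the invariant tensors in a product of copies of $\C^N$ and its dual are spanned by the complete pairings of the two kinds of factors \cite[Chapter 5]{GW}. Applied to each sort, it has two consequences. First,
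\begin{equation}\label{eq:inv}
\TT^G=\Phi\big(\ell^2(\mathfrak S_p)\otimes S_0^{\otimes p}\big).
\end{equation}
Second, $\End_G(\TT)$ is spanned by the walled Brauer diagrams with a sort attached to each strand. As an algebra it is therefore generated by
\begin{enumerate}[(a)]
\item the permutations of the upper slots and of the lower slots,
\item the projections of one slot onto one sort,
\item the operators $B_{ij}^{ab}=\kb{\Omega_a}{\Omega_b}$ on upper slot $i$ and lower slot $j$, with the vacua embedded as above.
\end{enumerate}

We record how $B_{ij}^{ab}$ acts on $\Phi_\sigma(X_1\otimes\dots\otimes X_p)$. If $\sigma(i)=j$, it applies $\kb{\Omega_a}{\Omega_b}$ to $X_i$. Otherwise $\sigma(i')=j$ for some $i'\ne i$, and the contraction joins two strings. The result lies in the image of $\Phi_{\sigma'}$, where $\sigma'=\sigma\circ(i\,i')$, and the strings in positions $i$ and $i'$ are replaced according to
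\begin{equation}\label{eq:join}
X_i\otimes X_{i'}\longmapsto N^{-1}\,\Omega_a\otimes X_{i'}\Omega_bX_i .
\end{equation}
Joining two excited strings is the one operation that fails to commute with $\Gamma$. It has small amplitude, but a gate of norm one may have very large coefficients when expanded in diagrams. So we remove this operation exactly, by changing $\Phi$.

\subsection{Correcting the embedding}\label{sub:corr}

An irreducible representation of $G$ has a highest weight with $rN$ integer entries. Its \emph{level} is the sum of the positive entries. Let $\Lambda_\ell$ be the projection of $\TT$ onto the isotypic components of level $\ell$. Let $\wh\Lambda_\ell$ be the projection of $\ell^2(\mathfrak S_p)\otimes S^{\otimes p}$ onto the tensors with exactly $\ell$ excited strings. Put
\[
L=\sum_{\ell=0}^p\ell\Lambda_\ell,\qquad \wh L=\sum_{\ell=0}^p\ell\wh\Lambda_\ell,\qquad \Phi'=\sum_{\ell=0}^p\Lambda_\ell\,\Phi\,\wh\Lambda_\ell .
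\]
Since vacua are invariant, $\Phi_\sigma$ sends a product with $\ell'$ excited strings into a subrepresentation isomorphic to $H^{\otimes\ell'}\otimes(H^*)^{\otimes\ell'}$. All levels there are at most $\ell'$. Therefore
\begin{equation}\label{eq:tri}
\Lambda_\ell\,\Phi\,\wh\Lambda_{\ell'}=0\qquad\text{for }\ell'<\ell .
\end{equation}

\begin{prop}\label{prop:inter}
For every $h\in\End_G(\TT)$ there is an operator $\wh h$ that commutes with $\Gamma$ and satisfies $h\Phi'=\Phi'\wh h$.
\end{prop}

\begin{proof}
The operators $h$ with this property form an algebra, so it suffices to treat the generators. All of them commute with the $\Lambda_\ell$.

For a generator of type (a) or (b) we have $h\Phi=\Phi\wh h$, where $\wh h$ relabels the pairing and the strings, or multiplies one string by a vacuum on the left or right. Such an $\wh h$ commutes with $\Gamma$ and with the $\wh\Lambda_\ell$, and the claim follows.

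For $h=B_{ij}^{ab}$, use the description above to write $h\Phi=\Phi(\wh h+h'')$. Here $h''$ is the part in which $\sigma(i)\ne j$ and both strings in \eqref{eq:join} are excited. If one of those strings is a vacuum, then \eqref{eq:join} projects the other onto a sort, possibly changes its position, and puts a vacuum beside it. This operation commutes with $\Gamma$ and preserves the number of excited strings. The same is true of $\kb{\Omega_a}{\Omega_b}$, and hence of $\wh h$. On the other hand, $h''$ strictly lowers the number of excited strings, so $\Lambda_\ell\Phi h''\wh\Lambda_\ell=0$ by \eqref{eq:tri}. Thus
\[
h\Phi'=\sum_\ell\Lambda_\ell\,\Phi\,(\wh h+h'')\,\wh\Lambda_\ell=\Phi'\wh h.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:close}
$\|\Phi'-\Phi\|\le7p^2/m$.
\end{prop}

\begin{proof}
Put $\Pi=\sum_{i,j,a}B_{ij}^{aa}$. We compare both $L$ and $\wh L$ with $p-\Pi$.

For $L$ we use the Casimir operator $\mathcal C=\sum_{a,x,y}E^a_{xy}E^a_{yx}$, where $E^a_{xy}$ is the action on $\TT$ of a matrix unit in the $a$th copy of $\mathfrak{gl}_N$. Expand it over slots. Each single slot contributes $N$. Two upper slots, or two lower slots, contribute twice the operator that swaps them when their sorts agree and is zero otherwise. Upper slot $i$ and lower slot $j$ together contribute $-2N\sum_aB_{ij}^{aa}$. Hence
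\[
\|\mathcal C-2N(p-\Pi)\|\le2p(p-1).
\]
On the irreducible representation of highest weight $(w^a_x)$, the operator $\mathcal C$ is the scalar $\sum_{a,x}w^a_x(w^a_x+N+1-2x)$. Let $\lambda^a$ and $\mu^a$ be the partitions formed by the positive and negative entries of $w^a$. The scalar equals
\[
\sum_a\big(N|\lambda^a|+N|\mu^a|+2\operatorname{ct}(\lambda^a)+2\operatorname{ct}(\mu^a)\big),
\]
where $\operatorname{ct}(\lambda)$ is the sum of the contents of the boxes of $\lambda$, so that $|\operatorname{ct}(\lambda)|\le\binom{|\lambda|}2$. For a component of $\TT$ of level $\ell$ we have $\sum|\lambda^a|=\sum|\mu^a|=\ell\le p$. Thus $\|\mathcal C-2NL\|\le2p(p-1)$, and
\begin{equation}\label{eq:cas}
\|L-(p-\Pi)\|\le2p^2/N\le2p^2/m .
\end{equation}

Next we compute $\Pi\Phi$. The terms with $\sigma(i)=j$ count the vacua, so $\Pi\Phi=\Phi(p-\wh L)+\Phi K$, where $K$ collects the terms \eqref{eq:join}. Multiplication $\Mat_D\otimes\Mat_D\to\Mat_D$ has norm $D$ for the normalized trace inner products. The map $X\otimes Y\mapsto N^{-1}\sum_a\Omega_a\otimes Y\Omega_aX$ is, on the complement of its kernel and after splitting by sorts, an orthogonal sum of copies of $N^{-1}$ times this multiplication. So it has norm $D/N=1/m$. The block of $K$ from $\sigma$ to $\sigma'$ vanishes unless they differ by a transposition, and then it is a sum of two such maps. The Schur test gives $\|K\|\le p^2/m$. By \eqref{eq:cas} and Lemma \ref{lem:orth},
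\[
\|L\Phi-\Phi\wh L\|=\|(L-p+\Pi)\Phi-\Phi K\|\le3\sqrt2\,p^2/m .
\]

Finally, $L$ and $\wh L$ have integer spectra, so
\[
\Phi'=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\mathrm i\vartheta L}\,\Phi\,e^{-\mathrm i\vartheta\wh L}\,d\vartheta .
\]
The integrand is within $|\vartheta|\,\|L\Phi-\Phi\wh L\|$ of $\Phi$. The mean of $|\vartheta|$ is $\pi/2$, and $3\sqrt2\,\pi/2<7$.
\end{proof}

We can now assemble the simulation. Note that the error does not depend on $d$, $D$, $r$ or the size of the workspace.

\begin{theorem}\label{thm:sim}
For every run with $t\ge1$ queries there is a string run with the same signs and outcomes such that, for every $u$,
\[
\big\|\sqrt{P_u}-a_u\big\|_2\le200\,t^3/m .
\]
\end{theorem}

\begin{proof}
If $m\le200t^3$, take $\psi_0=0$. Otherwise $m\ge50p^2$. Put $\delta=8p^2/m<1$. By Lemma \ref{lem:orth} and Proposition \ref{prop:close}, $\|\Phi-\Phi'\|\le\delta$, and both maps change norms by a factor between $1-\delta$ and $1+\delta$.

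Take the data of Proposition \ref{prop:cov}, and put $\Y=\Y'\otimes\ell^2(\mathfrak S_p)$. Each $h_j$ lies in $\End(\Y')\otimes\End_G(\TT)$. By Proposition \ref{prop:inter}, $h_j\Phi'=\Phi'\wh h_j$ for some $\wh h_j$ commuting with $\Gamma$. This identity forces $\|\wh h_j\|\le(1+\delta)/(1-\delta)$. So $\wh g_j=\frac{1-\delta}{1+\delta}\wh h_j$ is a contraction, and
\[
\|h_j\Phi-\Phi\wh g_j\|\le2\delta+\|h_j\Phi'-\Phi'\wh g_j\|=2\delta+\frac{2\delta}{1+\delta}\|h_j\Phi'\|\le4\delta .
\]
By \eqref{eq:inv}, $\chi_0=\Phi\psi$ for some $\psi\in\Y\otimes S_0^{\otimes p}$. Put $\psi_0=(1-\delta)\psi$. Then $\|\psi_0\|\le1$ and $\|\chi_0-\Phi\psi_0\|=\delta$.

These data form a string run. By \eqref{eq:QPhi} and induction, $\|\chi_t-\Phi\psi_t\|\le(4t+1)\delta$. The projections $M_x$ act on $\Y'$, so $\|M_x\Phi\psi_t\|$ differs from $a_u(x)$ by at most $\delta a_u(x)$. Altogether,
\[
\big\|\sqrt{P_u}-a_u\big\|_2\le(4t+2)\delta\le192\,t^3/m.\qedhere
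\]
\end{proof}

\section{From runs to experiments}\label{sec:many}

All the runs of an experiment use the same $V$, so later runs could exploit what earlier runs have learned about it. We exclude this by concentration of measure, a tool used for Haar-random oracles by Kretschmer \cite{Kre}. We need the following form of it \cite[Corollary 17]{MM}. If $f\colon\mathrm U(N)^r\to\mathbb R$ is $\kappa$-Lipschitz for the $\ell^2$-sum of the Hilbert--Schmidt metrics, then
\begin{equation}\label{eq:conc}
\Pr\big[|f-\E f|\ge y\big]\le2\exp\big(-cNy^2/\kappa^2\big).
\end{equation}

\begin{prop}\label{prop:many}
Suppose that $\|a_u-a_{u'}\|_2\le\lambda\sqrt t$ for every string run with $t\le T$ queries and at most $k$ legs. Then, for every $k$-leg experiment with $T$ queries, the laws of the transcript on the ensembles of $u$ and $u'$ have total variation distance at most
\begin{equation}\label{eq:tv}
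\lambda\sqrt T+\frac{400\,T^3}m+C\sqrt{\frac{T^3\log(2rN)}N}.
\end{equation}
\end{prop}

\begin{proof}
We first compare the experiment with its \emph{resampled} version, in which every run receives a new independent $V$.

Let $\mathcal P\subset L^2(G)$ now be the span of the monomials of bidegree $(T,T)$. Its dimension $\Delta$ is at most $(rN^2)^{2T}$. Since $\mathcal P$ is invariant under translation, an orthonormal basis $(f_i)$ satisfies $\sum|f_i|^2\equiv\Delta$. By Cauchy--Schwarz, $|f|^2\le\Delta\,\E|f|^2$ pointwise for every $f\in\mathcal P$. Given $V$, the probability of a partial transcript is the squared norm of a tensor product of vectors $M_xv_t(V)$, and the coordinates of that product lie in $\mathcal P$. So, conditioned on any partial transcript of positive probability, $V$ has density at most $\Delta$.

Suppose the next run has $t\ge1$ queries, and let $f(V)$ be the probability that its outcome lies in a given set. Since $\|U_V-U_{V'}\|\le2\max_a\|V_a-V_a'\|$, the function $f$ is $4t$-Lipschitz. By \eqref{eq:conc}, its conditional mean differs from $\E f$ by at most
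\[
\int_0^\infty\min\big\{1,\,2\Delta e^{-cNy^2/(16t^2)}\big\}\,dy\le Ct\sqrt{\frac{T\log(2rN)}N}.
\]
This bounds the total variation distance between the laws of the next outcome in the true and resampled experiments. Runs without queries have the same law in both. Couple the two experiments run by run. The numbers $t$ sum to at most $T$ along each branch, so the transcripts differ with probability at most $C\sqrt{T^3\log(2rN)/N}$. This holds for both ensembles.

It remains to compare the two resampled experiments. Put $\eta=\lambda+400T^{5/2}/m$. We may assume that $\eta^2T\le1$. By Theorem \ref{thm:sim}, each run with $t$ queries satisfies $\|\sqrt{P_u}-\sqrt{P_{u'}}\|_2\le\eta\sqrt t$. Equivalently, its affinity $\sum_x\sqrt{P_u(x)P_{u'}(x)}$ is at least $1-\eta^2t/2$. Since
\[
(1-\eta^2t/2)\big(1-\eta^2(T-t)/2\big)\ge1-\eta^2T/2,
\]
induction on the decision tree shows that the two laws of the transcript have affinity at least $1-\eta^2T/2$. The total variation distance of two laws $P,P'$ is at most $\|\sqrt P-\sqrt{P'}\|_2$, which here is at most $\eta\sqrt T$.
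\end{proof}

\section{The hierarchy}\label{sec:hier}

To place an ensemble with $d=2$ on $n$ qubits, we take $m=\lfloor2^{n-1}/D\rfloor$ and identify $\C^N$ with a known subspace of the last $n-1$ qubits. Its orthogonal complement, the \emph{remainder}, has dimension less than $D$. We let $U$ act as the identity on $\C^2$ tensored with the remainder. A controlled query to $U^\pm$ is simulated by one controlled query to $U_V^\pm$, since membership in the subspace can be computed and uncomputed. Proposition \ref{prop:many} therefore applies to experiments on $U$.

\subsection{Out-of-time-order correlators}

\begin{theorem}\label{thm:hier}
Let $k\ge2$, and let $\rho$ be any state of $n$ qubits. Consider the task of estimating $C_k(U)$ to within $1/2$, with probability at least $2/3$ for every $U$. A $k$-leg experiment solves it with $O(k)$ queries. Every $(k-1)$-leg experiment that solves it makes at least $c\,(2^n/(n+k))^{1/3}$ queries.
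\end{theorem}

\begin{proof}
For the upper bound, repeat Example \ref{ex:echo} a constant number of times.

At least one query is always necessary, because $R(0)\otimes1$ and $R(\pi/2k)\otimes1$ have correlators $1$ and $-1$. This proves the lower bound when $k>2^{n-4}$, so assume that $k\le2^{n-4}$. Use the ensembles of Lemma \ref{lem:rot} with
\[
D=k,\qquad\theta_l=\frac{\pi l}k,\qquad\theta_l'=\frac{\pi(l+\frac12)}k .
\]
Let the remainder be spanned by eigenvectors of the reduced state of $\rho$ on the bulk that have the smallest eigenvalues. Its weight in $\rho$ is then at most $k/2^{n-1}\le1/8$.

Here $U_V=(1\otimes V_2)(u\otimes1_m)(1\otimes V_1^\dagger)$, and $Z$ commutes with the rotations of the bulk. By the calculation in the introduction, $(U_V^\dagger ZU_VZ)^k$ equals $1$ for $u$ and $-1$ for $u'$, whatever $V$ is. Thus $C_k(U)=1$ throughout the first ensemble and $C_k(U)\le-3/4$ throughout the second. The transcripts of a successful experiment must therefore have total variation distance at least $1/3$.

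On the other hand, $\sum_le^{2\mathrm ij\theta_l}=\sum_le^{2\mathrm ij\theta_l'}=0$ for $1\le j\le k-1$. By Lemma \ref{lem:rot}, Proposition \ref{prop:many} applies to $(k-1)$-leg experiments with $\lambda=0$. Hence $T^3\ge c\min\{m,\,N/\log(4N)\}$. Since $N=km$ lies between $2^{n-2}$ and $2^{n-1}$, the result follows.
\end{proof}

\subsection{Singular value sums}

Let $A=(\langle0|\otimes1)U(\ket0\otimes1)$. For a continuous function $f\colon[0,1]\to\mathbb R$, put
\[
F_f(U)=2^{1-n}\Tr f(A^\dagger A),\qquad E_k(f)=\min_{\deg P\le k}\ \max_{0\le x\le1}|f(x)-P(x)|.
\]
Approximate degree is known to bound the number of queries needed for matrix functions \cite{MS}. We show that it determines the number of legs, even when exponentially many queries are allowed. The duality step is the moment matching method of \cite{LNS}.

We use the averaging theorem of Seymour--Zaslavsky \cite{SZ}. Given a probability measure of full support on $[0,1]$ and finitely many continuous functions, it provides, for every sufficiently large $D_0$, a list of $D_0$ points over which each function has average equal to its integral.

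\begin{theorem}\label{thm:spec}
Fix $f$, $k\ge1$ and $\eps>0$. Consider $k$-leg experiments that estimate $F_f(U)$ to within $\eps$, with probability at least $2/3$ for every $U$. If $\eps>E_k(f)$, a number of queries independent of $n$ suffices. If $\eps<E_k(f)$, then $\Omega((2^n/n)^{1/3})$ queries are necessary as $n\to\infty$, with a constant depending on $f,k,\eps$.
\end{theorem}

\begin{proof}
Prepare the probe in $\ket0$ and the bulk in the maximally mixed state. Make $j$ alternating queries $U,U^\dagger,\dots$, measuring the probe after each. All outcomes are $0$ with probability $2^{1-n}\Tr(A^\dagger A)^j$. Sampling these probabilities for $j\le k$ estimates $F_P(U)$ to any desired accuracy, for any fixed polynomial $P$ of degree at most $k$. This proves the first claim.

Suppose that $\eps<E_k(f)$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\nu$ of total variation $1$ that annihilates the polynomials of degree at most $k$ and satisfies $\int f\,d\nu=E_k(f)$. Twice its positive part and twice its negative part are probability measures with the same first $k$ moments. Their integrals of $f$ differ by $2E_k(f)$. Mix both with the same small amount of Lebesgue measure, so that they have full support and the difference still exceeds $2\eps$.

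Apply the averaging theorem to $x,\dots,x^k,f$, with the same $D_0$ for both measures. Replace each point $x$ by the two angles $\pm\arccos\sqrt x$. We obtain two lists of $D=2D_0$ angles. They satisfy the hypothesis of Lemma \ref{lem:rot}, because the sines cancel and $\cos2j\theta$ is a polynomial of degree $j$ in $\cos^2\theta$. Apart from the remainder, the eigenvalues of $A^\dagger A$ are the numbers $\cos^2\theta_l$, each repeated $m$ times. So $F_f$ is constant on each ensemble, and for large $n$ its two values differ by more than $2\eps$. Proposition \ref{prop:many} with $\lambda=0$ completes the proof.
\end{proof}

\begin{remark}
Let $P$ be a real polynomial of degree $k\ge2$ and definite parity, bounded by $1$ on $[-1,1]$. Quantum singular value transformation \cite{GSLW} applies $P$ to the singular values of $A$ with $k$ alternating queries. Applying the resulting block encoding to the maximally mixed state estimates $F_f$ for $f(x)=P(\sqrt x)^2$, a polynomial of degree exactly $k$. An error $\eta$ in the block encoding changes this estimate by at most $2\eta$. Hence, if $2\eta<E_{k-1}(f)$, no implementation with fewer than $k$ legs is efficient. For the Chebyshev polynomial of degree $k$ we have $E_{k-1}(f)=1/2$, so this covers every $\eta<1/4$.
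\end{remark}

\section{Amplitude amplification with few reversals}\label{sec:aa}

Write $\ket{\mathbf0}=\ket{0^n}$ and
\[
U\ket{\mathbf0}=\cos\theta\,\ket\bad+\sin\theta\,\ket\good,\qquad0\le\theta\le\pi/2,
\]
where the first qubit, the \emph{flag}, is $0$ in $\ket\bad$ and $1$ in $\ket\good$. \emph{Amplifying an amplitude $\eps$} means the following task. Under the promise $\sin\theta\ge\eps$, the last run must return a register whose average state $\omega$ satisfies $\langle\good|\omega\ket\good\ge2/3$. The cost is $O(1/\eps)$ with unrestricted inverses \cite{BHMT}, and $\Omega(1/\eps^2)$ in large dimension without them \cite{TW}. We determine it in the whole range between these cases.

\subsection{The lower bound}

In Definition \ref{def:model} take $d=2$, $D=1$, $r=4$ and
\[
\alpha(0)=1,\quad\alpha(1)=2,\quad\beta(0)=3,\quad\beta(1)=4,\qquad u=R(\theta).
\]
The next proposition is a hybrid argument in the style of \cite{BBBV}, applied to one leg at a time. Within a leg the errors add in probability instead of amplitude, an effect that Tang--Wright \cite{TW} found for forward-only algorithms on a different ensemble.

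\begin{prop}\label{prop:leg}
Every string run with $t$ queries and at most $k$ legs satisfies $\|a_{R(\theta)}-a_{R(0)}\|_2\le2\theta\sqrt{kt}$.
\end{prop}

\begin{proof}
The strings $e_{ab}$ form an orthonormal basis of $S$. Call $e_{ab}$ \emph{flipped} if $a-b$ is odd. The group $\Gamma$ multiplies the $e_{ab}$ with $a\ne b$ by independent phases, so the gates conserve the number of strings of each flipped type. We have $O^+=c_0+c_1(\cos\theta\,X+\sin\theta\,Y)$, where
\[
X=\kb00\otimes e_{31}+\kb11\otimes e_{42},\qquad Y=\kb10\otimes e_{41}-\kb01\otimes e_{32}
\]
are contractions. Let $\mathcal F_0$ be the subspace with no flipped string. It contains $\psi_0$, and the evolution at $\theta=0$ preserves it.

Consider a forward leg with $b$ queries, applied to a vector in $\mathcal F_0$ of norm at most $1$. Let $\mathcal F_1$ be the subspace in which some flipped string has head $3$ or $4$. We claim that the state stays in $\mathcal F_0\oplus\mathcal F_1$. The gates preserve both summands. Suppose the state before a query is $\varphi_0+\varphi_1$, with $\varphi_i\in\mathcal F_i$. Afterwards it is
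\[
(c_0+\cos\theta\,c_1X)\varphi_0\;+\;\sin\theta\,c_1Y\varphi_0\;+\;O^+\varphi_1 .
\]
The first term lies in $\mathcal F_0$. The second lies in $\mathcal F_1$, has control $1$, and has only its first string flipped. For the third, note that $X$ and $Y$ annihilate a first string with head $3$ or $4$. So the part of $O^+\varphi_1$ with control $1$ has a flipped string with such a head in some other position. Hence the third term lies in $\mathcal F_1$ and is orthogonal to the second.

It follows that each query increases $\|\varphi_1\|^2$ by at most $\theta^2$. It also increases the distance from $\varphi_0$ to the state of the evolution at $\theta=0$ by at most $1-\cos\theta\le\theta^2/2$. At the end of the leg, the two evolutions differ by at most
\[
\min\{2,\ \theta\sqrt b+b\theta^2/2\}\le2\theta\sqrt b .
\]
The same holds for a backward leg, with heads $1,2$ in place of $3,4$.

Now change $\theta$ to $0$ in one leg at a time, starting with the first. At each step the input to the leg being changed lies in $\mathcal F_0$, and the later legs are contractions. If the legs have lengths $b_i$, then
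\[
\|\psi_t(R(\theta))-\psi_t(R(0))\|\le2\theta\sum_i\sqrt{b_i}\le2\theta\sqrt{kt},
\]
which implies the claim.
\end{proof}

\subsection{One inverse query for many forward queries}

\begin{prop}\label{prop:alg}
For every $q\ge0$ and $0<\eps\le1/2$, an amplitude $\eps$ can be amplified with at most $q$ inverse queries and $O(\eps^{-1}+(q+1)^{-1}\eps^{-2})$ queries in total.
\end{prop}

\begin{proof}
Put
\[
J=\min\{\lfloor q/3\rfloor+1,\ \lceil1/\eps\rceil\},\qquad b=\lceil16/(J\eps)^2\rceil,\qquad\phi=(\sqrt b+1)\theta,
\]
so that $J\phi\ge4$. Let $\phi_0$ be a small absolute constant. The algorithm first prepares $U\ket{\mathbf0}$ and measures the flag $O(b)$ times. If $\phi\ge\phi_0$, then $\sin\theta\ge\phi_0/(\pi\sqrt b)$, and this already yields $\ket\good$ with probability at least $2/3$. We analyze the rest of the algorithm when $\phi<\phi_0$.

Let $\ket\perp=U^\dagger(-\sin\theta\,\ket\bad+\cos\theta\,\ket\good)$. From the basis $(\ket{\mathbf0},\ket\perp)$ to the basis $(\ket\bad,\ket\good)$, the matrix of $U$ is $R(\theta)$. For orthonormal vectors $v,v'$, let
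\[
W(v,v')=b^{-1/2}\sum_{i=1}^bv^{\otimes(i-1)}\otimes v'\otimes v^{\otimes(b-i)}.
\]
A \emph{round} acts on $x\ket{\mathbf0}+y\ket\perp$ in four steps.
\begin{enumerate}[(1)]
\item Append $b-1$ copies of $\ket{\mathbf0}$, and map the state to $x\ket{\mathbf0}^{\otimes b}+yW(\mathbf0,\perp)$. This needs no queries. The subspace in which one register is orthogonal to $\ket{\mathbf0}$ and the others equal $\ket{\mathbf0}$ is $\C^b\otimes\ket{\mathbf0}^\perp$, and we apply the Fourier transform to its position factor $\C^b$.
\item Apply $U^{\otimes b}$, and measure whether at least two flags are $1$. If they are, measure all flags and return a flagged register, which is exactly $\ket\good$.
\item Otherwise the state is $x'\ket\bad^{\otimes b}+y'W(\bad,\good)$. The subspace with exactly one flag equal to $1$ is the tensor product of a position factor $\C^b$, the flagged register, and the other registers in order. Invert the Fourier transform on the position factor. The result is $(x'\ket\bad+y'\ket\good)\otimes\ket\bad^{\otimes(b-1)}$. Discard the last $b-1$ registers.
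\item Apply $Z$, then $U^\dagger$, then $2\kb{\mathbf0}{\mathbf0}-1$.
\end{enumerate}
On the branch that has not yet succeeded, a round multiplies the unnormalized vector $(x,y)$ by the contraction
\[
R(\theta)\begin{pmatrix}\cos^b\theta&-\sqrt b\sin\theta\cos^{b-1}\theta\\[2pt] \sqrt b\sin\theta\cos^{b-1}\theta&\cos^b\theta-(b-1)\sin^2\theta\cos^{b-2}\theta\end{pmatrix}
=\begin{pmatrix}1&-\phi\\ \phi&1\end{pmatrix}+O(\phi^2),
\]
where the implied constant is absolute. Let $(x_j,y_j)$ be the vector after $j$ rounds, starting from $(1,0)$. Then $x_j^2+y_j^2\le1$ and
\[
x_{j+1}y_{j+1}-x_jy_j=\phi\,(x_j^2-y_j^2)+O(\phi^2).
\]
Sum over $0\le j<J$, and use $x_Jy_J\le1/2$ and $J\phi\ge4$. The mean of $x_j^2-y_j^2$ is at most $1/8+O(\phi)$, so the mean of $x_j^2$ is at most $9/16+O(\phi)$.

As in \cite{BBHT}, choose the number of rounds $j<J$ uniformly at random. After these rounds, apply $U$ and measure the flag. The probability of never obtaining $\ket\good$ is the mean of $(x_j\cos\theta-y_j\sin\theta)^2$. This is at most $9/16+O(\phi)\le2/3$ if $\phi_0$ is small. Three independent attempts all fail with probability at most $8/27<1/3$.

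The algorithm makes at most $3(J-1)\le q$ inverse queries. Its total number of queries is $O(Jb)=O(J+1/(J\eps^2))$, which is within the stated bound.
\end{proof}

\subsection{The tradeoff}

\begin{theorem}\label{thm:aa}
Let $0<\eps\le1/2$ and $2^n\ge C\eps^{-7}$. The least number of queries needed to amplify an amplitude $\eps$ is
\[
\Theta\Big(\frac1\eps+\frac1{k\eps^2}\Big)\quad\text{with $k$ legs},\qquad
\Theta\Big(\frac1\eps+\frac1{(q+1)\eps^2}\Big)\quad\text{with at most $q$ inverse queries}.
\]
The lower bounds hold even when the amplitude is known to equal $\eps$.
\end{theorem}

\begin{proof}
A run with at most $q$ inverse queries has at most $2q+1$ legs. So Proposition \ref{prop:alg} gives both upper bounds, on taking $q=\lfloor(k-1)/2\rfloor$ for the first. For the same reason it suffices to prove the first lower bound.

Consider a successful $k$-leg experiment with $T$ queries. We may assume that $T\le\eps^{-2}$. Each of its runs has at most $k'=\min\{k,T\}$ legs. Put $m=2^{n-2}$ and $\theta=\arcsin(\sqrt2\,\eps)\le3\eps$. Given unitaries $U_0,U_1$ on $\C^2\otimes\C^m$, add a selector qubit. Let $U$ apply a Hadamard gate to the selector and then apply $U_i$ when the selector is $i$.

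Draw $U_0$ and $U_1$ independently from the ensembles of Proposition \ref{prop:leg}, with angles $(\theta,0)$ or $(0,\theta)$. In both cases the amplitude of $\ket\good$ is exactly $\eps$. The selector of $\ket\good$ is $0$ in the first case and $1$ in the second. After adding a measurement of the selector of the output, the experiment distinguishes these cases with total variation distance at least $1/3$. One of them is therefore at distance at least $1/6$ from the case $(0,0)$.

In that comparison, one of $U_0,U_1$ has angle $0$ on both sides. By convexity we may fix its value and keep the distance at least $1/6$. What remains is a $k'$-leg experiment with $T$ controlled queries to the other unitary. Propositions \ref{prop:leg} and \ref{prop:many} give
\[
\frac16\le6\eps\sqrt{k'T}+\frac{400\,T^3}m+C\sqrt{\frac{T^3\log(8m)}m}.
\]
Since $T^3\le\eps^{-6}$, the last two terms sum to at most $1/12$ when the constant in the hypothesis on $n$ is large enough. Hence $T\min\{k,T\}\ge c/\eps^2$. This gives both $T\ge c/(k\eps^2)$ and $T\ge c/\eps$.
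\end{proof}

\end{document}
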